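\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UT}{\mathrm{UT}}\newcommand{\Irr}{\mathrm{Irr}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}\newcommand{\tr}{\operatorname{tr}}\newcommand{\fk}{\mathfrak}
\newcommand{\cN}{\mathcal N}\newcommand{\TT}{\mathbf{2+2}}\newcommand{\TO}{\mathbf{3+1}}

\begin{document}
\title{Counting the characters of fixed degree of the unitriangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_{n,e}(q)$ count the irreducible characters of degree $q^e$ of the unitriangular group $\UT_n(q)$. Marberg found by computer a positive formula for $N_{n,e}(q)$ when $e\le 8$ and $n>2e$, and conjectured that it holds for all $e$. We prove, for every $e\ge1$ and $q$, that $q^{e+2-n}N_{n,e}(q)$ is an integer-valued polynomial in $n-2e-1\ge0$ with nonnegative coefficients, whose extreme terms are the predicted ones. For $e\le15$ we prove Marberg's formula in full, together with Isaacs's positivity conjecture. We also show that every irreducible character of degree at most $q^{15}$ is a Kirillov function, which is best possible. The proofs use no computer calculations and hold in every characteristic.
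\end{abstract}

\section{Introduction}

Let $\UT_n(q)$ be the group of upper unitriangular $n\times n$ matrices over $\FF_q$. Its irreducible characters have $q$-power degrees \cite{I95}, and we write $N_{n,e}(q)$ for the number with degree $q^e$. Throughout, $v=q-1$ and $\NN=\{0,1,2,\dots\}$. Refining a conjecture of Higman \cite{Hig}, Lehrer \cite{Leh} predicted that $N_{n,e}(q)$ is a polynomial in $q$, and Isaacs \cite{I07} that it lies in $\NN[v]$. Evseev \cite{E} verified these predictions for $n\le13$.

For fixed $e$ and arbitrary $n$, work of Marjoram \cite{Marj}, Isaacs \cite{I07} and Loukaki \cite{Lou} settled the cases $e\le3$. Marberg \cite{M} then showed by computer that, for $1\le e\le8$ and $n>2e$,
\begin{equation}\label{marberg}
N_{n,e}(q)=q^{n-e-2}\sum_{i=1}^{2e}\frac{c_{e,i}!}{e!}\,f_{e,i}(n-2e-1)\,v^i,
\qquad c_{e,i}=\tfrac12+\left|\tfrac12+e-i\right|,
\end{equation}
where $f_{e,i}\in\NN[x]$ and $\frac{c_{e,i}!}{e!}f_{e,i}$ is integer-valued. He observed that the leading coefficients are Narayana numbers, and conjectured \eqref{marberg} for all $e$. He also proved that the irreducible characters of degree at most $q^8$ are Kirillov functions. More recently, Ignatev and Petukhov \cite{IP} treated $e\le3$ in all classical types. Lim \cite{Lim} proved that $N_{n,e}(q)\sim(n-2e-1)q^{n+e-2}$ for $1\le e\le n/2-1$, as $q\to\infty$ in characteristic at least $n$.

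Our first theorem describes the dependence on $n$ for every $e$. We put $\binom{e-1}{-1}=0$.

\begin{theorem}\label{all}
Let $e\ge1$ and let $q$ be a prime power. Then $q^{n-e-2}$ divides $N_{n,e}(q)$ for all $n\ge e+2$. There are $a_{e,0}(q),\dots,a_{e,e}(q)\in\NN$ such that for all $n>2e$,
\[
N_{n,e}(q)=q^{n-e-2}\,\pi_{e,q}(n-2e-1),\qquad\text{where}\quad \pi_{e,q}(x)=\sum_{k=0}^e a_{e,k}(q)\binom xk .
\]
Moreover:
\begin{enumerate}
\item[(1)] the coefficients of the powers of $x$ in $\pi_{e,q}(x)$ are nonnegative;
\item[(2)] $a_{e,k}(q)\equiv\binom{e-1}{k-1}v^k \pmod{v^{k+1}}$;
\item[(3)] $a_{e,k}(q)=\binom{e-1}{k-1}q^{2e+1-k}+O_e(q^{2e-k})$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) account for the two runs of Narayana numbers in Marberg's tables. The other two theorems extend both of his main results from $8$ to $15$.

\begin{theorem}\label{fifteen}
Let $1\le e\le15$. Then $N_{n,e}(q)\in\NN[v]$ for every $n$. For $n>2e$, formula \eqref{marberg} holds with $f_{e,i}\in\NN[x]$ and $\frac{c_{e,i}!}{e!}f_{e,i}$ integer-valued. The degree of $f_{e,i}$ is $d=e+1-c_{e,i}$, and its leading coefficient is $\frac1d\binom{e-1}{d-1}\binom e{d-1}$.
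\end{theorem}

\begin{theorem}\label{kir}
Every irreducible character of $\UT_n(q)$ of degree at most $q^{15}$ is a Kirillov function.
\end{theorem}

Theorem \ref{kir} is optimal, because $\UT_{13}(q)$ has irreducible characters of degree $q^{16}$ that are not Kirillov functions \cite{E,M,Mex}.

\begin{remark}
We do not prove Marberg's conjecture for $e\ge16$. What is missing is polynomiality and positivity in $v$. If $N_{n,e}(q)\in\ZZ[q]$ for some $e$ and all $n$, then Theorem \ref{all} gives \eqref{marberg} with $f_{e,i}\in\ZZ[x]$ of the predicted degrees and leading coefficients; see the end of Section \ref{final}. The evidence of Pak and Soffer \cite{PS} suggests that polynomiality eventually fails.
\end{remark}

The argument has four steps.
\begin{enumerate}
\item[(a)] We read a character one index at a time. This produces a walk on finite posets.
\item[(b)] A degree bound controls the parts of the walk that we cannot describe explicitly. The rest is a linear system in four unknowns, whose solution has a positive form.
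\item[(c)] In degrees up to $q^{15}$, the only obstruction to an explicit walk is the poset $\TT$.
\item[(d)] When this poset appears, we walk in from the other end and analyze the small group that remains.
\end{enumerate}
Step (a) is in the spirit of the reductions in \cite{E,I07}, and of the antichain recursion of \cite{PS}. Step (b) refines the decomposition of a set partition along its outline in \cite{M}.

\section{Preliminaries}

\subsection{Algebra groups and Kirillov functions}

Let $\fk n$ be a finite-dimensional nilpotent $\FF_q$-algebra. The irreducible characters of the \emph{algebra group} $1+\fk n$ have $q$-power degrees \cite{I95}. Fix a nontrivial additive character $\theta$ of $\FF_q$, and put $\theta_\lambda(1+X)=\theta(\lambda(X))$ for $\lambda\in\fk n^*$. The \emph{Kirillov function} of a coadjoint orbit $\Omega\subset\fk n^*$ is $|\Omega|^{-1/2}\sum_{\lambda\in\Omega}\theta_\lambda$.

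These functions form an orthonormal basis of the class functions. They are preserved by inflation from quotient algebras, and by multiplication by $\theta_\lambda$ when $\lambda(\fk n^2)=0$. The restriction of a Kirillov function to an algebra subgroup is an $\NN$-linear combination of Kirillov functions \cite[Theorem 5.5]{AN}. Frobenius reciprocity therefore gives the following.
\begin{enumerate}
\item[(K)] An irreducible character induced from a Kirillov function of an algebra subgroup is a Kirillov function.
\end{enumerate}

\subsection{Posets}

A finite poset $P$ defines the \emph{pattern algebra} $\fk u_P=\langle e_{ij}:i<j\rangle$. It acts on the space $\FF_q^P$ with basis $(w_i)$, where $e_{ij}w_j=w_i$. For a chain with $k$ elements we write $\fk u_k$. The orbit of a vector $u$ under $1+\fk u_P$ is $u+\fk u_Pu$, and $\fk u_Pu$ is spanned by the $w_i$ with $i$ strictly below some element of the support of $u$. Hence each orbit contains exactly one vector supported on an antichain.

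The poset $\mathbf{a+b}$ is the disjoint union of chains with $a$ and $b$ elements. An \emph{interval order} is a poset with no induced $\TT$; equivalently, the strict up-sets of its elements are nested. A \emph{semiorder} has no induced $\TT$ or $\TO$.

Write $i\preceq j$ if everything below $i$ is below $j$, and everything above $j$ is above $i$. If $i\ne j$ and $i\preceq j$, then $1+\FF_qe_{ij}$ normalizes $\fk u_P$. In a semiorder any two elements are comparable under $\preceq$, since otherwise they lie in a $\TT$ or a $\TO$. In that case $\fk u_P$ is normalized by a Borel subgroup containing $1+\fk u_P$ and the diagonal matrices.

\subsection{Ranks of a character}

Let $\fk a\subset\End W$ and $\fk a'\subset\End W'$ be nilpotent algebras, and put $V=W\oplus\langle b_1,\dots,b_k\rangle\oplus W'$. Consider the algebra of block upper triangular maps with diagonal blocks $\fk a,\fk u_k,\fk a'$ and arbitrary blocks above the diagonal. We denote its algebra group by $G(\fk a,k,\fk a')$, writing $P$ in place of $\fk u_P$. Thus $\UT_n(q)=G(\varnothing,n,\varnothing)$. Transposition exchanges left and right, and preserves irreducible characters, degrees and Kirillov functions. So each statement below has a \emph{mirror image}.

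Put $V_g=W\oplus\langle b_1,\dots,b_g\rangle$. For $g\le h$, the ideal $\fk m_{g,h}=\Hom(V/V_h,V_g)$ has square zero. The characters of $1+\fk m_{g,h}$ are $1+Y\mapsto\theta(\tr\mu Y)$ with $\mu\in\Hom(V_g,V/V_h)$. The maps $\mu$ lying under an irreducible character $\chi$ form one orbit, so they have the same rank. Let $\kappa_g$ be this rank for $\fk m_{g,g}$, and let $r_g$ be the rank for $\fk m_{g-1,g}$. Deleting a row or column shows that
\[
\max(\kappa_{g-1},\kappa_g)-1\le r_g\le\min(\kappa_{g-1},\kappa_g).
\]
We call $\chi$ \emph{left-full} if $\kappa_0=\dim W$, \emph{right-full} if $\kappa_k=\dim W'$, and \emph{full} if both hold.

In characteristic at least $n$, the next two lemmas follow from the results and methods of Lim \cite{Lim}.

\begin{lemma}\label{degree}
If $\chi\in\Irr(\UT_n(q))$ has degree $q^e$, then $2e\ge\sum_g r_g$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ afford $\chi$, and let $\mathcal A_g$ be the span of the image of the upper left subgroup $\UT_g(q)$. Since $\dim\mathcal A_n=q^{2e}$, it suffices to prove $\dim\mathcal A_g\ge q^{r_g}\dim\mathcal A_{g-1}$.

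The kernels of the maps $\mu\colon V_{g-1}\to V/V_g$ under $\chi$ lie in one Schubert cell. They therefore have a common complement $U$, of dimension $r_g$. For $u\in U$ and $f\in(V/V_g)^*$, put $t_u=1+u\otimes b_g^*$ and $s_f=1+b_g\otimes f$. Then $s_f$ commutes with $\UT_{g-1}(q)$, and $s_f^{-1}t_us_f=t_u(1+u\otimes f)$.

Suppose that $\sum_u a_u\mathcal X(t_u)=0$ with $a_u\in\mathcal A_{g-1}$. Conjugate by $s_f$ and apply the result to a $\mu$-eigenvector $\xi$. This gives
\[
\sum_{u\in U}\theta(f(\mu u))\,a_u\mathcal X(t_u)\xi=0\qquad\text{for all }f.
\]
As $\mu$ is injective on $U$, every $a_u\mathcal X(t_u)\xi$ vanishes. The eigenvectors span the module, so every $a_u$ is zero.
\end{proof}

\begin{lemma}\label{upper}
If $e\ge1$ and $2\le n\le2e+1$, then $N_{n,e}(q)=O_e(q^{n+e-3})$.
\end{lemma}

\begin{proof}
We use the supercharacters of Andr\'e \cite{A}, as summarized in \cite[Section 2]{M}. Every irreducible character is a constituent of a supercharacter. A set partition of $[n]$ with $\ell$ parts is the shape of $v^{n-\ell}$ supercharacters, each of degree $q^d$. Here $d$ is the sum over $g$ of the number of arcs passing strictly over $g$. That number equals $r_g$ for each constituent, because ranks of upper right submatrices are constant on two-sided orbits.

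The arcs over $g$ belong to distinct parts, none of which contains $g$. Hence $d\le(\ell-1)(n-2)$. The shape contributes at most $q^{n-\ell+d-e}$ characters of degree $q^e$, and by Lemma \ref{degree} it contributes none unless $e\le d\le2e$. If $\ell\ge3$, the exponent is at most $n+e-3$. Otherwise $\ell=2$ and $d\le n-2\le2e-1$, which gives the same bound.
\end{proof}

\section{Results}

\subsection{Walks on posets}

Fix $G=G(\fk a,k,\fk a')$ and $1\le g\le k$. Let $L=1+\fk l$ be the group $G(\fk a,g,\varnothing)$, acting on $V_g$. A \emph{label} is a pair $(N,\psi)$, where $N\subset V_g$ is a subspace and
\[
\psi\in\Irr(1+\fk k),\qquad \fk k=\{X\in\fk l: XV_g\subset N\}.
\]
Labels do not depend on $k$ or on $\fk a'$.

\begin{lemma}\label{reduce}
Each $\chi\in\Irr(G)$ determines an $L$-orbit of labels, and this orbit determines $\kappa_0,\dots,\kappa_g$. Suppose that the stabilizer of $(N,\psi)$ is an algebra subgroup $1+\fk t$, and that $\psi$ extends to a character $\tilde\psi$ of it. Put
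\[
\fk s=\fk t/\fk k\subset\End(V_g/N),\qquad q^\Delta=[L:1+\fk t]\,\psi(1).
\]
Then the characters $\chi$ with this label correspond bijectively to the left-full irreducible characters $\eta$ of $G(\fk s,k-g,\fk a')$. We have $\chi(1)=q^\Delta\eta(1)$, and the ranks to the right of $g$ agree. If $\tilde\psi=\theta_\lambda$ with $\lambda(\fk t^2)=0$, and $\eta$ is a Kirillov function, then so is $\chi$.
\end{lemma}

\begin{proof}
Group the $\mu$-eigenspaces of $1+\fk m_{g,g}$ according to $N=\ker\mu$. This shows that $\chi$ is induced from an irreducible module for the stabilizer $G_N$, in which every $\mu$ has kernel $N$. Conversely, each such module induces irreducibly.

On such a module $1+\Hom(V/V_g,N)$ acts trivially. Modulo this subgroup, $1+\fk k$ is normal in $G_N$, and $G_N$ acts on it through $L$. A constituent $\psi$ on $1+\fk k$ completes the label.

Let $H\le G_N$ be the preimage of $1+\fk t$. Its image in $\mathrm{GL}(V/N)$ is $G(\fk s,k-g,\fk a')$. By the theorems of Clifford and Gallagher \cite[6.11, 6.17]{Ibook}, the characters with our label are the $\mathrm{Ind}_H^G(\tilde\psi\otimes\eta)$. The condition $\ker\mu=N$ says that $\eta$ is left-full. The ideals that define the later ranks lie in the kernel of the inflated $\tilde\psi$, so those ranks agree. The last assertion follows from (K).

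Finally, let $h\le g$ and $N_h=N\cap V_h$. Let $\nu\colon N_h\to V_g/V_h$ give a constituent of $\psi$ on $1+\Hom(V_g/V_h,N_h)$. Then some $\mu\colon V_h\to V/V_h$ under $\chi$ restricts to $\nu$, and has kernel $N_h$ after projection to $V/V_g$. Hence $\kappa_h=\dim V_h/N_h+\operatorname{rank}\nu$.
\end{proof}

We call $\Delta$ the \emph{cost}. Now take $g=1$, $b=b_1$, $\fk a=\fk u_P$ and $\kappa=|P|$. A \emph{move} from $P$ is an orbit of labels of left-full characters. By the last formula in the proof, either $N\cap W=0$, or $N\cap W$ is a line and $\psi$ is nontrivial on the central subgroup $1+(N\cap W)\otimes b^*$. In the second case there is a unique $u\in N\cap W$ with $\psi(1+cu\otimes b^*)=\theta(c)\psi(1)$ for all $c\in\FF_q$. If $N\not\subset W$, we may conjugate so that $b\in N$. There are thus four kinds of move:
\[
\text{\emph{open}: }N=0,\qquad\text{\emph{skip}: }N=\langle b\rangle,\qquad
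\text{\emph{exchange}: }N=\langle u\rangle,\qquad\text{\emph{close}: }N=\langle u,b\rangle .
\]
The open move adjoins a greatest element to $P$. The skip move returns $P$.

For the other two kinds, choose $u$ in its $(1+\fk a)$-orbit and put $\alpha=\dim\fk au$. Assume that
\begin{enumerate}
\item[($*$)] $\{X\in\fk a:Xu=0\}$ is a pattern algebra $\fk u_Q$, in a basis of $W$ containing $u=w_j$.
\end{enumerate}
Then $j$ is minimal in $Q$. Put $U=\{i\in Q:i>j\}$ and $\beta=|U|$. The algebra $\fk k$ has square zero and is spanned by $e_{jb}$ and the $e_{ji}$ with $i\in U$. So $\psi=\theta_\lambda$ with $\lambda(e_{jb})=1$, and $\psi$ is determined by $\ell=\sum_{i\in U}\lambda(e_{ji})w_i$. An element $X\in\fk l$ preserving $N$ satisfies $X\fk k=0$, so it lies in $\fk t$ exactly when $\lambda(\fk kX)=0$. Extending $\lambda$ by zero outside row $j$, we get $\lambda(\fk t^2)=0$. All hypotheses of Lemma \ref{reduce} therefore hold.

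\begin{itemize}
\item In an exchange, conjugation by $1+W\otimes b^*$ is transitive on the vectors $\ell$, so we take $\ell=0$. The new poset is $Q\setminus j$, together with an element $b$ placed above exactly the elements outside $U$.
\item In a close, $\ell$ is chosen up to the action of $1+\fk u_U$. Put $\gamma=\dim\fk u_U\ell$. The new algebra is $\fk s=\{X\in\fk u_{Q\setminus j}:(X\ell)_i=0\text{ for }i\in U\}$.
\end{itemize}
Write $r=r_1=\dim W/(N\cap W)$ and $\delta=2\Delta+\dim\fk s-\dim\fk a$. Counting dimensions gives the following table.
\[
\begin{array}{l|cccc}
&\text{new size}&r&\Delta&\delta\\\hline
\text{open}&\kappa+1&\kappa&0&r\\
\text{skip}&\kappa&\kappa&r&2r\\
\text{exchange}&\kappa&\kappa-1&\alpha+\beta&r+\alpha\\
\text{close}&\kappa-1&\kappa-1&\alpha+r+\gamma&2r+\alpha+\gamma-\beta
\end{array}
\]
Since $\beta\le r$, we always have $\delta\ge r$. A walk from $P$ to $P'$ of total cost $\Delta$ therefore satisfies
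\begin{equation}\label{gain}
2\Delta+\dim\fk u_{P'}-\dim\fk u_P\ge\sum r .
\end{equation}

Call a poset \emph{admissible} if it is an interval order with at most five elements, or a chain with six elements.

\begin{lemma}\label{moves}
If $P$ is admissible, then $(*)$ holds for every $u\neq0$, and every move from $P$ leads to a pattern algebra. The moves fall into finitely many families, independent of $q$. Each family consists of $v^a$ moves, for some $a$, of the same kind, cost and resulting poset. If $P$ is a semiorder, then every exchange leads to an interval order.
\end{lemma}

\begin{proof}
Take $u$ with support an antichain $S$. The $v^{|S|}$ choices are conjugate under diagonal matrices. The subspaces $E_i=\langle w_h:h\not>i\rangle$ are nested, and so are the subspaces $D_i=\langle w_h:E_h\subset E_i\rangle$. Since $\fk a=\bigoplus_i w_i\otimes E_i^\perp$, the annihilator of $u$ is
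\[
\sum_i\Hom\bigl(W/(E_i+\langle u\rangle),\,D_i\bigr).
\]
Choose a basis adapted both to the chain $(D_i)$ and to the chain formed by $\langle u\rangle$ and the $E_i+\langle u\rangle$. Then $(*)$ holds, and $Q$ is an interval order. The pair $(Q,j)$ is determined by the dimensions of the intersections of these chains, and these depend only on $S$.

For a close, take $\ell$ supported on an antichain of $U$. This again contributes a power of $v$. Only the set $S'$ of elements of the support that are not minimal in $U$ affects $\fk s$. If $|S'|\le1$, then $\fk s$ is a pattern algebra. This covers the case where $P$ is a chain. It also covers $Q\setminus j=\TO$, whose isolated point is minimal. In all other cases $Q\setminus j$ is a semiorder, and $S'$ has a $\preceq$-greatest element $s$. Replacing $w_s$ by $\sum_{i\in S'}\ell_iw_i$ normalizes $\fk u_{Q\setminus j}$ and reduces us to $S'=\{s\}$.

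If $P$ is a semiorder, then $u$ is conjugate to a basis vector $w_j$ under the normalizer of $\fk a$. A copy of $\TT$ after the exchange must consist of $i<b$ and $i'<i''$ with $i'\in U$. Then $j<i'<i''$ and $i$ form a $\TO$ in $P$, which is impossible.
\end{proof}

\subsection{A positive generating function}

Let $C$ and $A$ be the chain and the antichain on two elements. We decompose an arbitrary character of $\UT_n(q)$ from left to right. Consider a stretch of indices that begins and ends with $\kappa=2$ and has $\kappa\ge3$ in between. If $\kappa\le3$ throughout, we treat it by successive moves.

Otherwise we apply Lemma \ref{reduce} once to the whole stretch. Here $\dim V_g/N=2$, so $1+\fk k$ has index $1$ or $q$ in the stabilizer of $N$. All degrees are powers of $q$, so $\psi$ either extends to that stabilizer or induces irreducibly to it. The lemma thus applies, and $\fk s$ is $\fk u_C$ or $\fk u_A$.

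We call the resulting sequence of moves, or orbit of labels, an \emph{excursion}. A skip from $C$ or $A$ also counts as an excursion. Every index of an excursion has $r\ge2$.

Give the weight $z^ky^\Delta$ to anything that uses $k$ indices and has cost $\Delta$. Let $M_{PP'}$ be the total weight of the excursions from $P$ to $P'$. Let $F_0,F_1,F_C,F_A$ be the total weights of the walks, made of excursions and the remaining moves, from $\varnothing$ to $\varnothing$, to the one-point poset, to $C$ and to $A$. Then $F_0=\sum_{n\ge0}\sum_eN_{n,e}(q)z^ny^e$. The description of the moves gives
\begin{equation}\label{system}
\begin{aligned}
F_0&=1+zF_0+vzF_1,\\
F_1&=zF_0+(v+y)zF_1+(vq+vy)yzF_C+(q^2-1)yzF_A,\\
F_C&=zF_1+(vyz+M_{CC})F_C+((q^2-1)z+M_{AC})F_A,\\
F_A&=(vyz+M_{CA})F_C+M_{AA}F_A .
\end{aligned}
\end{equation}
We now change variables to $Z=qz$ and $T=y/q$, so that $z^ky^\Delta=q^{\Delta-k}Z^kT^\Delta$.

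\begin{lemma}\label{exc}
As a series in $Z$ and $T$, each $M_{PP'}/q$ has coefficients in $\NN$. It involves only monomials $Z^kT^\Delta$ with $\Delta\ge\max(k,2)$.
\end{lemma}

\begin{proof}
A skip has $k=1$ and $\Delta=2$, so consider the other excursions, for which $k\ge2$.

We claim that all of them satisfy \eqref{gain}. Put $\epsilon_C=0$ and $\epsilon_A=1$. There is a walk from $\varnothing$ to $P$ with cost $\epsilon_P$ and $\sum r=1+\epsilon_P$: open twice, and exchange if $P=A$. There is a walk from $P'$ to $\varnothing$ with cost $1$ and $\sum r=1+\epsilon_{P'}$: exchange if $P'=A$, and close twice. Attach these to the excursion. Lemma \ref{degree} then gives $2\Delta+\epsilon_P-\epsilon_{P'}\ge\sum r$, which is \eqref{gain}.

Since $\sum r\ge2k$, we get $\Delta\ge k$. If some $\kappa\ge4$, then $\sum r\ge2k+2$ and $\Delta>k$.

It remains to show that the number of excursions with $\Delta=k$ is divisible by $q$. These consist of moves with $\delta\ge2$, and $\sum\delta\le2k+\dim\fk u_{P'}$. The last move is a close from a three-element poset, so
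\[
4+\alpha+\gamma-\beta\le2+\dim\fk u_{P'},\qquad\beta\le2 .
\]
If $\gamma>0$, then $P'=A$ and the inequality fails. Hence $\gamma=0$ and $\beta\ge1$. In this last move $\ell$ may range over the nonzero space $\{\ell:\fk u_U\ell=0\}$ without changing $\Delta$ or $P'$. This supplies a factor $q$ or $q^2$.
\end{proof}

Define
\begin{gather*}
\tau=\frac{vZT+M_{CA}}{1-M_{AA}}=vZT+q\tau',\qquad
\sigma=\frac1{1-M_{CC}-\tau M_{AC}}=1+q\sigma',\\
K=ZT+\sigma\bigl(vZT+vqZ^2T+(q^2-1)Z\tau'\bigr),\qquad
B=\frac{vZ^2T(1+v\sigma')}{1-K},\qquad E=\frac{vZT}{1-K}.
\end{gather*}
By Lemma \ref{exc}, all these series have coefficients in $\NN$. The monomials $Z^jT^e$ in $\sigma'$ and $\tau'$ have $e\ge\max(j,2)$. Hence those in $K$ and $B$ have $j\le2e$, and those in $E$ have $j\le2e-1$.

\begin{proposition}\label{gf}
Put $\Phi=1/(1-Z-B)$. Then $F_C=z^2\sigma\Phi/(1-K)$, $F_A=\tau F_C$, and
\[
\cN:=\sum_{n\ge2}\sum_{e\ge0}q^{e+2-n}N_{n,e}(q)Z^{n-2}T^e=(q+E)\,\Phi .
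\]
\end{proposition}

\begin{proof}
Put $F=F_0+vF_1$ and $\Lambda=F_C/\sigma$. The first equation of \eqref{system} gives $F_0=1+zF$, so $\cN=(F-1)/z$. The last two give $F_A=\tau F_C$ and
\begin{equation}\label{third}
zF_1=\Lambda-\bigl(vyz+(q^2-1)z\tau\bigr)\sigma\Lambda .
\end{equation}
Substituting this into the term $yzF_1$ of the second equation gives $F_1=zF+y(1+vZ\sigma)\Lambda$.

Put $\Phi'=F+v^2y\sigma\Lambda$. Inserting our expression for $F_1$ into \eqref{third}, and into $F=F_0+vF_1$, we find
\[
(1-K)\Lambda=z^2\Phi',\qquad F=1+Z\Phi'+vy\Lambda .
\]
Add $v^2y\sigma\Lambda$ to the second identity and use $1+v\sigma=q(1+v\sigma')$. The result is $\Phi'=1+Z\Phi'+B\Phi'$, so $\Phi'=\Phi$. The stated formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The series $\cN$ has integer coefficients, which proves the divisibility.

Put $t=Z^2T$ and $\zeta=1/Z$. Then $B=B(\zeta)$ and $E$ are series in $t$ without constant term. Their coefficients are polynomials in $\zeta$, and $\zeta$ divides $E$. Define $\rho\in\NN[[t]]$ and $\Gamma$ by
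\[
\rho=1+\rho B(\rho),\qquad \Gamma=\frac{\zeta B(\zeta)-\rho B(\rho)}{\zeta-\rho}.
\]
Then $\Gamma$ has nonnegative coefficients, and $1-Z-B=(1-\rho Z)(1-\Gamma)$. At $\zeta=0$ we have $1/(1-\Gamma)=\rho$. Hence
\[
\cN=\frac{q\rho+\sum_{h\ge1}\Psi_h\zeta^h}{1-\rho Z}\qquad\text{with }\Psi_h\in\NN[[t]].
\]
Put $D=q+\sum_{h\ge1}\Psi_h\rho^{h-1}$. The coefficient of $Z^{x-1}$ in $\cN$ is $D\rho^x$ for $x\ge1$, and $D-q$ for $x=0$. If $x=n-2e-1$, then $Z^{n-2}T^e=Z^{x-1}t^e$. So for $e\ge1$ the formula in the theorem holds with
\begin{equation}\label{pi}
\pi_{e,q}(x)=[t^e]\,D\rho^x,\qquad a_{e,k}(q)=[t^e]\,D(\rho-1)^k .
\end{equation}
Part (1) holds because $\log\rho=-\log(1-B(\rho))$ has nonnegative coefficients.

For (2), note that $K\equiv t\zeta$ and $D\equiv1$ modulo $v$. Hence $B\equiv vt/(1-t\zeta)$ and $\rho-1\equiv vt/(1-t)$ modulo $v^2$. Now apply \eqref{pi}.

For (3), note that $qB$ and $E$ are bounded coefficientwise by $\cN$. By Lemma \ref{upper}, the coefficient of $Z^jT^e$ in $\cN$ is $O_e(q^{2e-1})$ for $j\le2e-1$. The terms of $B$ with $j=2e$ add up to $vt/(1-vqt)$. In the variable $s=q^2t$ we therefore have, coefficientwise,
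\[
B=\frac{s}{q(1-s)}+O(q^{-2}),\qquad E=O(q^{-1}).
\]
It follows that $\rho-1=\frac{s}{q(1-s)}+O(q^{-2})$ and $D=q+O(1)$. Now \eqref{pi} gives (3).
\end{proof}

\begin{example}
Excursions do not affect $\cN$ up to order $T^2$. Proposition \ref{gf} gives
\[
\pi_{2,q}(x)=v(2q^2+v)+v(q^3+q^2-1)\,x+qv^2\tbinom x2,
\]
in agreement with the table in \cite{M}.
\end{example}

\subsection{The poset $\TT$}

We next determine how a walk of small cost can leave the admissible posets.

\begin{lemma}\label{exit}
Consider a sequence of moves from $\varnothing$, of cost $\Delta$, in which only the last poset $P$ is not admissible. Suppose that $\Delta+\binom{|P|}2\le15$. Then $P=\TT$, $\Delta\ge5$ and $\sum r\ge12$. At least three moves after the last two-element poset have $r\ge3$.
\end{lemma}

\begin{proof}
Put $\kappa=|P|$, so that $\kappa\le6$. The walk includes open moves with $r=1,\dots,\kappa-1$. If $\kappa=6$, then $\Delta=0$, and \eqref{gain} forces $P$ to be a chain. So $\kappa\in\{4,5\}$ and $P$ contains $\TT$.

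Open and skip moves preserve interval orders and semiorders, and all posets with at most three elements are semiorders. By Lemma \ref{moves} there are two possibilities.
\begin{itemize}
\item The last move is a close with $r=\kappa$. There was then an earlier open move with $r=\kappa$.
\item The last move is an exchange with $r=\kappa-1$, from a poset that is not a semiorder. There was then an earlier exchange or close with $r\ge3$.
\end{itemize}
In both cases the earlier move comes after the last poset with at most three elements. The open move that leaves that poset is a third move with $r\ge3$. In both cases $\sum r\ge\binom\kappa2+\kappa+2$.

If $\kappa=5$, then $\sum r\ge17$ and $\dim\fk u_P\le6$. Now \eqref{gain} gives $\Delta\ge6$, contrary to hypothesis. If $\kappa=4$, then $\sum r\ge12$ and $\dim\fk u_P=2$, so $\Delta\ge5$.
\end{proof}

To treat the groups that remain, we use the method of little groups. Write the algebra of $G(\fk a,k,\fk a')$ as $\left(\begin{smallmatrix}\fk l&\fk m_{g,g}\\0&\fk r\end{smallmatrix}\right)$. The stabilizer of $\mu\colon V_g\to V/V_g$ in the block diagonal subgroup is $1+\fk s_\mu$, where
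\[
\fk s_\mu=\{(X,X')\in\fk l\times\fk r:\mu X=X'\mu\}.
\]
The irreducible characters over $\mu$ correspond to the $\phi\in\Irr(1+\fk s_\mu)$. They are induced from
\[
\begin{pmatrix}a&Y\\0&a'\end{pmatrix}\mapsto\phi(a,a')\,\theta(\tr\mu Ya'^{-1}),
\]
and their degree is $\phi(1)$ times the size of the orbit of $\mu$.

\begin{lemma}\label{little}
If $\phi=\theta_\nu$ with $\nu(\fk s_\mu^2)=0$, then the induced character is a Kirillov function.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Ya'^{-1}$ amounts to conjugating the element by $\mathrm{diag}(1,a')$. This map therefore permutes each conjugacy class of the whole group. So we get the same result by inducing $\theta_\nu(a,a')\theta(\tr\mu Y)$. This function is $\theta_\lambda$ for a functional $\lambda$ that vanishes on all commutators in $\fk s_\mu\oplus\fk m_{g,g}$. It is therefore a Kirillov function, and (K) applies.
\end{proof}

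From now on $\TT$ is the poset with relations $1<2$ and $3<4$, and $\fk a=\langle e_{12},e_{34}\rangle$.

\begin{lemma}\label{zero}
Let $|P'|=4$. The full irreducible characters of $G(\TT,0,P')$ are Kirillov functions. The number of each degree is given by a polynomial in $\NN[v]$.
\end{lemma}

\begin{proof}
Here $\mu$ is invertible, and $\fk s_\mu\cong\mu\fk a\mu^{-1}\cap\fk u_{P'}$ has square zero. Lemma \ref{little} gives the first claim. If $\dim\fk s_\mu=i$, then the orbit of $\mu$ has size $q^{2+\dim\fk u_{P'}-i}$, and it carries $q^i$ characters of that degree.

Define a \emph{frame} in $W'$ to be a plane $H$, together with ordered pairs of distinct lines in $H$ and in $W'/H$. Frames correspond to the ordered pairs $(\mu\langle e_{12}\rangle\mu^{-1},\mu\langle e_{34}\rangle\mu^{-1})$, and each arises from $v^4q^4$ maps $\mu$. A $(1+\fk u_{P'})$-stable set of $m$ frames with a given $i$ therefore carries
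\begin{equation}\label{frames}
m\,v^4q^{2i+2-\dim\fk u_{P'}}
\end{equation}
characters.

Suppose first that $P'$ is a semiorder, so that a Borel subgroup normalizes $\fk u_{P'}$. Its flag distinguishes a line in $H$ and a line in $W'/H$. Classify frames by the Schubert cell of $H$, and by whether the first line, the second line or neither is distinguished in each pair. Each class is a single Borel orbit, with size of the form $v^aq^b$, and $i$ is constant on it. For a coordinate plane $H$, the space $\fk u_{P'}\cap\Hom(W'/H,H)$ is one of the six staircase spaces of $2\times2$ matrices. Inspecting these shows that the value of $i$ on a class does not depend on $q$. So \eqref{frames} is a monomial in $v$ and $q^{\pm1}$. As it is always an integer, it lies in $\NN[v]$.

Two posets remain. Let $n_i$ be the number of frames with a given $i$. There are $R=(q+1)(q^2+1)(q^2+q+1)$ lines spanned by nilpotent maps of rank one. Each is the first member of $m=q^2(q+1)$ frames, so $n_0+n_1+n_2=Rm$. Note that $R-12-30v\in\NN[v]$.

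If $P'=\TO$, then the nonzero square-zero elements of $\fk u_{P'}$ have rank one and fill $2q+1$ lines. Hence $n_2=0$, $n_1=(6+4v)m$ and $n_0=(R-6-4v)m$.

If $P'=\TT$, then $n_2=2$ and $n_1=4(m-1)+v(q^2+q-2)$. The two terms of $n_1$ count the frames that share a line of rank one, and of rank two, with $\fk u_{P'}$. Here $n_1$ and $5m-n_1-n_2$ lie in $\NN[v]$, and hence so does $n_0$.

In both cases \eqref{frames} gives polynomials in $\NN[v]$.
\end{proof}

\begin{lemma}\label{short}
The conclusions of Lemma \ref{zero} hold for the full irreducible characters of degree at most $q^5$ of $G(\TT,k,\TT)$, for $k=1,2$.
\end{lemma}

\begin{proof}
We take $g=1$. If $k=1$, then $\kappa_1=4$. Suppose $k=2$. If $\kappa_1=5$, then $1+\fk l$, of order $q^6$, acts freely on the orbit of $\mu$. If $\kappa_1=3$, then the kernel and the image of $\mu$ move independently in orbits of size at least $q^3$. Both cases are excluded, so again $\kappa_1=4$.

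A skip costs $4$ and leaves a left-full character of degree at least $q^2$, since $1+\fk a$ acts freely on injective maps. The first move is therefore an exchange, with $u$ supported on an antichain $S$. Call $u$ \emph{special} if $S=\{1,3\}$.

If $u$ is not special, then $(*)$ holds. The move leads to $\TO$ when $S$ is $\{1\}$ or $\{3\}$, and to a poset with a greatest element otherwise. These posets are admissible. After one further move if $k=2$, the mirror image of Lemma \ref{zero} applies.

Now let $u$ be special. There are $v$ choices for the line $\ker\mu=\langle u\rangle$. The algebra $\fk l=\fk a\oplus(W\otimes b^*)$ kills $u$. It acts on $\bar V=V_1/\langle u\rangle$ with kernel $\fk z=\langle u\otimes b^*\rangle$. Its image $\fk d$ is the five-dimensional nilradical belonging to the flag $\langle\bar w_1\rangle\subset\bar W\subset\bar V$. The $(1+\fk l)$-orbit of $\mu$ thus has size $q^5$. The degree is at most $q^5$ exactly when $\fk s_\mu\to\fk r$ is onto and $\phi$ is linear. Left-fullness says that $\phi$ is nontrivial on $1+\fk z$.

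\emph{Case $k=1$.} The map $\mu$ identifies $\fk r$ with a subalgebra of $\fk d$, and $\fk s_\mu$ is its preimage in $\fk l$. The two rank one generators of $\fk r$ have different images and different kernels. They therefore lift to
\[
X+w'\otimes b^*\quad\text{and}\quad w\otimes b^*,\qquad 0\ne X\in\fk a,\quad w'\in\langle w_1,w_3\rangle,\quad w\in W\setminus\langle w_1,w_3\rangle .
\]
Among these and $\fk z$, the only product that can be nonzero is $Xw\otimes b^*$. It is a commutator and lies in $\fk z$. So a suitable $\phi$ exists exactly when $Xw=0$. In that case $\fk s_\mu^2=0$, there are $vq^2$ choices of $\phi$, and Lemma \ref{little} applies.

The equation $Xw=0$ says that $X\in\langle e_{12}\rangle$ and $w\in\langle w_1,w_3,w_4\rangle$, or the same with the two chains exchanged. This gives $2q^2$ subalgebras of $\fk d$, each arising from $2v^4q^4$ maps $\mu$. The number of characters is
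\[
v\cdot2q^2\cdot2v^4q^4\cdot q^{-5}\cdot vq^2=4v^6q^3 .
\]

\emph{Case $k=2$.} Since $\fk r$ preserves the image of $\mu$, the first move from the right is an exchange whose vector $u'$ has support in $\{1,3\}$. Let $\fk z'\subset\fk r$ be the analogue of $\fk z$. Suppose that $u'$ is $w_1$, up to a scalar. In mirror notation, $e_{12}$ acts trivially on the image of $\mu$, and its commutator with $e_{2b}$ spans $\fk z'$. Lifting these to $\fk s_\mu$ shows that no linear $\phi$ gives a right-full character. The same holds for $w_3$.

So $u'$ is special, $\mu$ identifies the two copies of $\fk d$, and $\fk s_\mu=\fk l\times_{\fk d}\fk r$. Put $H=\bar W/\langle\bar w_1\rangle$, so that $\fk d/\fk d^2=H^*\oplus H$. In $\fk l$, and likewise in $\fk r$, a product depends only on the $H^*$-component of the first factor and the $H$-component of the second. Hence $\fk s_\mu^3=0$, and $\fk s_\mu^2$ is spanned by commutators. The linear characters are therefore the $\theta_\nu$ with $\nu(\fk s_\mu^2)=0$, and Lemma \ref{little} applies.

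A functional on $\fk l^2$ gives a bilinear form on $H^*\times H$, that is, an endomorphism of $H$. This identifies $(\fk l^2)^*$ with the algebra $\Pi$ of diagonal maps in the basis $w_2,w_4$. The scalars correspond to the functionals that kill $\fk z$. Similarly $(\fk r^2)^*$ is the diagonal algebra $\Pi'$ of some basis of $H$.

A functional on $\fk l^2\times_{\fk d^2}\fk r^2$ is a pair $(p,p')\in\Pi\times\Pi'$ modulo $\langle(1,-1)\rangle$. It kills $\fk s_\mu^2$ exactly when $p+p'=0$. Fullness requires $p$ and $p'$ to be nonscalar. So a suitable $\phi$ exists exactly when $\Pi=\Pi'$, and there are then $vq^4$ choices. For given lines $\langle u\rangle$ and $\langle u'\rangle$, there are $2v^4q^5$ such maps $\mu$. The number of characters is
\[
v^2\cdot2v^4q^5\cdot q^{-5}\cdot vq^4=2v^7q^4. \qedhere
\]
\end{proof}

\subsection{Characters of degree at most $q^{15}$}\label{final}

\begin{proof}[Proof of Theorems \ref{fifteen} and \ref{kir}]
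A left-full character of $G(P,k,\varnothing)$ has degree at least $q^{\binom{|P|}2}$. Indeed, the image of an injective map $\mu\colon W\to\FF_q^k$ has a basis whose last nonzero positions $p_i$ are distinct. The $\UT_k(q)$-orbit of $\mu$ then has size $q^{\sum(p_i-1)}$.

Let $\chi\in\Irr(\UT_n(q))$ have degree $q^e$ with $e\le15$. Follow its moves from the left while the poset is admissible. By the preceding bound and Lemma \ref{exit}, either we use up all $n$ indices or we stop at $\TT$.

In the second case, apply mirror moves to the remaining character. Stop when no index is left or the right-hand poset is not admissible. Undoing the left moves shows that the same bound holds on the right, so Lemma \ref{exit} applies there too.

We end at a full character of $G(\TT,0,P')$ with $|P'|=4$, or of $G(\TT,k,\TT)$ with $k\ge1$. In the latter case each walk costs at least $5$, so the remaining degree is at most $q^5$. Each walk also has $\sum r\ge12$. By Lemma \ref{degree}, the $k$ remaining indices have $\sum r\le6$. The first and last of them have $r\ge3$ and the second has $r\ge2$, so $k\le2$.

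Lemma \ref{zero} or Lemma \ref{short} therefore always applies. By Lemma \ref{reduce}, the passage from $\chi$ to its walks and its final character is a bijection, and $\chi$ is a Kirillov function. This proves Theorem \ref{kir}. Together with Lemma \ref{moves}, it also gives $N_{n,e}(q)\in\NN[v]$.

We turn to \eqref{marberg}. Let a superscript $\circ$ indicate that we count only sequences of moves through admissible posets. The proof of Lemma \ref{exc} shows that $M^\circ_{PP'}/q$ has coefficients in $\NN[v]$. The system \eqref{system}, its solution and the derivation of \eqref{pi} remain valid over $\NN[v]$. For the characters that reach $\TT$, cut each of the two walks at its last two-element poset. This gives
\[
\cN\equiv\cN^\circ+z^{-2}\sum_{P,P'\in\{C,A\}}F^\circ_P\,J_{PP'}\,F^\circ_{P'}\pmod{T^{16}},
\]
where $J_{PP'}$ is the total weight of the middle parts. Its coefficients in $z$ and $y$ lie in $\NN[v]$.

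Consider a middle part with $k$ indices and cost $\Delta$. All its indices have $r\ge2$. At least four have $r\ge3$: three on the left by Lemma \ref{exit}, and one on the right. Attach at both ends the short walks from $\varnothing$ used in Lemma \ref{exc}. Lemma \ref{degree} gives
\[
2(\Delta+\epsilon_P+\epsilon_{P'})\ge2+\epsilon_P+\epsilon_{P'}+2k+4,
\]
so $\Delta\ge k+2$. Thus $z^2J_{PP'}$ has coefficients in $\NN[v]$ as a series in $Z$ and $T$. Its monomials $Z^jT^e$ have $1\le j\le e$.

By Proposition \ref{gf}, the second term in the expression for $\cN$ is $E^*(\Phi^\circ)^2$. Here $E^*$ has coefficients in $\NN[v]$, and its monomials have $j\le2e-1$. Writing $\rho$ for $\rho^\circ$, this term has the form
\[
(1-\rho Z)^{-2}\sum_{h\ge1}\Psi^*_h\zeta^h,\qquad\Psi^*_h\in\NN[v][[t]].
\]
Its coefficient of $Z^{x-1}$, for $x\ge0$, is $\rho^x\sum_h(x+h)\Psi_h^*\rho^{h-1}$. Since $\log\rho$ has nonnegative coefficients, $\pi_{e,q}(x)$ is a polynomial in $x$ and $v$ with nonnegative rational coefficients. Its values at $x\in\NN$ lie in $\NN[v]$. Taking finite differences gives $a_{e,k}\in\ZZ[v]$.

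The rest of the argument works for any $e$ with all $a_{e,k}\in\ZZ[v]$. By parts (2) and (3) of Theorem \ref{all}, the polynomial $a_{e,k}$ involves only the powers $v^i$ with $k\le i\le2e+1-k$. Both extreme coefficients equal $\binom{e-1}{k-1}$. Hence $\pi_{e,q}(x)=\sum_{i=1}^{2e}g_i(x)v^i$, where
\[
g_i(x)\in\binom{e-1}{d-1}\binom xd+\sum_{k<d}\ZZ\binom xk,\qquad d=\min(i,2e+1-i)=e+1-c_{e,i}.
\]
Put $f_{e,i}=\frac{e!}{c_{e,i}!}\,g_i$. The factor $e!/c_{e,i}!=(d-1)!\binom e{d-1}$ clears the denominators of $\binom xk$ for $k<d$. It turns the top term into the Narayana number $\frac1d\binom{e-1}{d-1}\binom e{d-1}$, which is an integer, times $x(x-1)\cdots(x-d+1)$. So $f_{e,i}\in\ZZ[x]$ has the stated degree and leading coefficient. For $e\le15$, we showed above that its coefficients are nonnegative.
\end{proof}

Finally, fix any $e\ge1$ and suppose that $N_{n,e}(q)\in\ZZ[q]$ for all $n$. The divisibility in Theorem \ref{all}, applied at large primes, shows that $q^{n-e-2}$ divides this polynomial. Hence all $a_{e,k}\in\ZZ[v]$, and the last paragraph of the proof applies. This justifies the remark in the introduction.

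\end{document}
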